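# A short proof of the uniqueness of Mok's embedding into classical domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ding and Yuan proved that a holomorphic isometry from the ball of maximal dimension into an irreducible classical domain of rank at least two, not of Type IV, is equivalent to Mok's embedding. We give a short elementary proof that treats Types I, II and III together. It compares a few Taylor coefficients at one boundary point and applies one matrix inequality.

## 1. Introduction

Let $D$ be an irreducible bounded symmetric domain of rank at least two and genus $d+1$. Mok [M16] constructed a holomorphic isometry $\mathbb B^d\to D$ for the Bergman metrics. Its image is the part in $D$ of a cone of minimal rational curves with vertex on $\partial D$. He showed that $d$ is the maximal dimension. He also asked whether, outside Type IV, his embedding is unique up to *equivalence*, that is, up to composition with automorphisms of $\mathbb B^d$ and $D$.

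**Previous results.** Uniqueness fails in Type IV, where the isometries were classified in [CM, UWZ, XY20]. Explicit formulas for Mok's embedding appear in [UWZ, XY18], and [UWZ] characterizes it by its second fundamental form. Yang [Y] proved uniqueness for $D^I_{2,m}$ and $D^I_{3,m}$ with $m\ge3$, and for the two exceptional domains. Ding and Yuan [DY, Theorems 1.2 and 1.3] completed the solution with the following theorem.

**Theorem.** *Let $D$ be an irreducible classical bounded symmetric domain of rank at least two and genus $d+1$, not biholomorphic to a Type IV domain. Every holomorphic map $F:\mathbb B^d\to D$ with $F^*\omega_D=\omega_{\mathbb B^d}$, where $\omega$ denotes the Bergman Kähler form, is equivalent to Mok's embedding.*

The proof in [DY] is the only earlier one that I know. Following a strategy of Mok and Yang, it rescales $F$ until its tangent plane is nearly standard. It then proves a separate local rigidity theorem for each type, and finally reconstructs the map. Type III requires finite schemes, a fourth-order deformation expansion, a compactness argument and a case analysis of commutative associative algebras.

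**What is new.** The contribution of this paper is a proof of the full theorem with no rescaling, no deformation theory and no commutative algebras. We write the image of $F$ as a graph at one boundary point. The main step, Lemma 4, compares the coefficients of $|t|^6$ in an identity in one complex variable $t$. Together with explicit automorphisms fixing the boundary point, this determines the graph. The three types differ only in a few lines of linear algebra. No result of [DY], [Y] or [UWZ] is needed for the uniqueness argument.

**Sources of ideas.** Working near a generic boundary point is Mok's idea. The partial Cayley transform is classical [WK]. Normalizing a map by the isotropy group of a boundary point is a standard method in CR geometry; see [Hu] and, for Type IV targets, [RS]. The positive quartic term in Lemma 4 also occurs in one case of the analysis in [DY, §4.3.3]. The linear algebra in Step 1 of Section 6 resembles that in [DY, §§4.1–4.2], and Step 2 is a boundary analogue of an argument in [UWZ].

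## 2. Notation and a matrix inequality

The domains in the theorem are the sets $\{Z: I-ZZ^*>0\}$ in the following spaces:

- Type I: $n\times m$ matrices, with $2\le n\le m$ and $(n,m)\neq(2,2)$;
- Type II: skew-symmetric $n\times n$ matrices, with $n\ge5$;
- Type III: symmetric $n\times n$ matrices, with $n\ge3$.

Put $k=2$ in Type II and $k=1$ otherwise. In Type II, multiply all matrices on the right by the unitary matrix $\operatorname{diag}(J^{-1},I_{n-2})$, where $J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}$. In every type, the ambient space $V$ then consists of the matrices
$$
Z=(\tau,z,w)=\begin{pmatrix}\tau I_k&x\\ y&w\end{pmatrix},\qquad \tau\in\mathbb C,\quad z=(x,y)\in V_1,\quad w\in V_0,
$$
with $V_1$ and $V_0$ as follows.

| Type | $V_1$ | $V_0$ | $d=1+\dim V_1$ |
|---|---|---|---|
| I | $x,y$ arbitrary | $w$ arbitrary | $n+m-1$ |
| II | $y=x^tJ$ | $w^t=-w$ | $2n-3$ |
| III | $y=x^t$ | $w^t=w$ | $n$ |

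For $(x,y),(\xi,\eta)\in V_1$ and $w\in V_0$, the table gives
$$
yx\in V_0,\qquad \eta x+y\xi\in V_0,\qquad (y^*w,\,wx^*)\in V_1. \tag{1}
$$
The matrices $yx$ span $V_0$. The exclusion of Type IV means that $\dim V_0\ge2$.

For matrices of any size, put $\langle A,B\rangle=\frac1k\operatorname{tr}AB^*$ and $|A|^2=\langle A,A\rangle$. Put $|z|^2=|x|^2+|y|^2$, and write $\|A\|$ for the operator norm. Identifying $\mathbb C^d$ isometrically with $\mathbb C\oplus V_1$, Mok's embedding is
$$
M(\tau,z)=\Big(\tau,\ z,\ \frac{yx}{\tau-1}\Big),\qquad |\tau|^2+|z|^2<1 .
$$
It parametrizes the part in $D$ of the cone $\operatorname{rank}(Z-(1,0,0))\le k$. This is the model of [DY, Theorem 1.3] in Type II. In Types I and III, their model is the equivalent map $-M(-\tau,-z)$.

Call $z=(x,y)$ *generic* if $x$ and $y$ have rank $k$. The generic $z$ form a connected dense open subset of $V_1$, on which $yx\ne0$.

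**Lemma 1.** *For $B\in V_0$ and $z=(x,y)\in V_1$,*
$$
|Bx^*|^2+|y^*B|^2\le |B|^2|z|^2. \tag{2}
$$
*If equality holds and $z$ is generic, then $B\in\mathbb C\,yx$.*

*Proof.* We have $|Bx^*|\le\|B\||x|$ and $|y^*B|\le\|B\||y|$. Also $\|B\|\le|B|$; in Type II this holds because the nonzero singular values of a skew-symmetric matrix come in pairs. This proves (2).

Suppose equality holds, $z$ is generic and $B\neq0$. Then all three inequalities are equalities. So $B$ has rank $k$, the rows of $x$ span its row space, and the columns of $y$ span its column space. Hence $B=yTx$ for a $k\times k$ matrix $T$. In Type II, $B=x^tJTx$ is skew-symmetric, so $JT$ is skew-symmetric and $T$ is scalar. ∎

We use the following standard facts [Hua, L].

- The function $N(Z)=\det(I-ZZ^*)^{1/k}$ on $D$ is a polynomial in $Z,\bar Z$. It equals $\prod_j(1-s_j^2)$, where the $s_j$ are the singular values of $Z$, taking one from each pair in Type II.
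- The Bergman kernel of $D$ is a constant multiple of $N^{-(d+1)}$.
- Each $\phi\in\operatorname{Aut}(D)$ extends holomorphically past $\overline D$, and $N\circ\phi=|j|^2N$ with $j$ holomorphic and zero-free near $\overline D$.

Call a point of $\partial D$ *regular* if exactly one $s_j$ equals $1$. An automorphism moves any regular point to $(-1,0,0)$. Indeed, the unitary normal form moves it to $(-1,0,w_0)$ with $\|w_0\|<1$. Then apply the Möbius transformation taking $(0,0,w_0)$ to $0$, which acts blockwise on block diagonal matrices.

## 3. Coordinates at a boundary point

Let
$$
c_1=\begin{pmatrix}I_k\\0\end{pmatrix},\quad c_2=\begin{pmatrix}0\\I\end{pmatrix},\quad c_3=\begin{pmatrix}\tau I_k\\y\end{pmatrix},\quad c_4=\begin{pmatrix}x\\w\end{pmatrix}
$$
be the block columns of the matrix $(I\ \ Z)$. Define
$$
H(Z)=c_1c_3^*+c_3c_1^*+c_2c_2^*-c_4c_4^*
=\begin{pmatrix}(\tau+\bar\tau)I_k-xx^*&y^*-xw^*\\ y-wx^*&I-ww^*\end{pmatrix} \tag{3}
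$$
and $\Omega=\{Z\in V:H(Z)>0\}$. The partial Cayley transform is
$$
C(\tau,z,w)=\Big(\frac{\tau-1}{\tau+1},\ \frac{\sqrt2\,z}{\tau+1},\ w-\frac{yx}{\tau+1}\Big).
$$
It maps $\{\tau\ne-1\}\supset\Omega$ biholomorphically onto $\{\tau\neq1\}\supset D$. With $R_0=\big(\frac{c_3+c_1}{\sqrt2}\ \ c_2\big)$ we have $R_0C(Z)=\big(\frac{c_3-c_1}{\sqrt2}\ \ c_4\big)$, and so
$$
H(Z)=R_0\big(I-C(Z)C(Z)^*\big)R_0^*.
$$
Thus $C$ maps $\Omega$ onto $D$, and $C(0)=(-1,0,0)$. Moreover, the function
$$
K(Z):=\tfrac12|\tau+1|^2N(C(Z))
$$
equals $(\det H(Z))^{1/k}$ on $\Omega$.

The Schur complement of $I-ww^*$ in (3) is $(\tau+\bar\tau)I_k-S$, where
$$
S=x(I-w^*w)^{-1}x^*+y^*(I-ww^*)^{-1}y-T-T^*,\qquad T=y^*(I-ww^*)^{-1}wx^*.
$$
The matrix $S$ is scalar, also in Type II. There, if $Y$ is the first summand, the second is $J^tY^tJ=(\operatorname{tr}Y)I_2-Y$. Also, $T=J^t\bar x\,[(I-ww^*)^{-1}w]\,\bar x^t$ is $J^t$ times a skew-symmetric $2\times2$ matrix, hence scalar. In particular, taking $w=0$ gives $xx^*+y^*y=|z|^2I_k$.

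Regarding $S=S(z,w)$ as a number, we obtain
$$
K=\det(I-ww^*)^{1/k}\,(\tau+\bar\tau-S). \tag{4}
$$
This holds on $\Omega$, and hence near $0$ by analyticity. Expanding the inverses in geometric series gives, near $w=0$,
$$
S=|z|^2-2\operatorname{Re}\langle w,yx\rangle+\big(|wx^*|^2+|y^*w|^2\big)\big(1+O(|w|)\big). \tag{5}
$$
Indeed, every term of degree at least three in $w,w^*$ begins with $xw^*$ or $y^*w$ and ends with $wx^*$ or $w^*y$. The same expansion gives
$$
K=\tau+\bar\tau-|z|^2+2\operatorname{Re}\langle w,yx\rangle+\mathcal R, \tag{6}
$$
where $\mathcal R=O\big(|w|^2(|\tau|+|z|^2)\big)$, and every monomial of $\mathcal R$ contains both an entry of $w$ and an entry of $\bar w$.

We need the Heisenberg group of automorphisms fixing $0\in\partial\Omega$.

**Lemma 2.** *For $p=(\xi,\eta)\in V_1$ and $\theta\in\mathbb R$ there is $g=g_{p,\theta}\in\operatorname{Aut}(\Omega)$, holomorphic near $0$ and fixing $0$, with the following properties.*

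(a) *Near $0$, $K\circ g=|j|^2K$ with $j$ holomorphic and $j(0)\ne0$.*

(b) *$dg_0(0,z,w)=(0,\,z,\,w+\eta x+y\xi)$.*

(c) *If $p=0$, then $g(0,z,w)=(0,\,z,\,w-i\theta\,yx)$.*

*Proof.* Put $\nu=i\theta-|p|^2/2$ and make the column substitution
$$
c_4'=c_4+c_3\xi,\qquad c_3'=c_3,\qquad c_2'=c_2+c_3\eta^*,\qquad c_1'=c_1-c_2\eta+c_4'\xi^*+\nu c_3 .
$$
Its inverse is the substitution for $(-p,-\theta)$. It changes the expression (3) by
$$
c_3\big(\xi\xi^*+\eta^*\eta-|p|^2I_k\big)c_3^*=0.
$$
The matrix $R=(c_1'\ \ c_2')$ is invertible at $Z=0$. It is also invertible on $\Omega$, since $vR=0$ for a row $v$ implies $vHv^*\le0$. Define $g(Z)=R^{-1}(c_3'\ \ c_4')$.

To see that $g(Z)\in V$, put $U=\begin{pmatrix}I&0\\ \eta&I\end{pmatrix}$, $P=(\bar\nu,p,0)\in V$, and
$$
Z_1=U(c_3'\ \ c_4')=(\tau,\ z+\tau p,\ w+\eta x+y\xi+\tau\eta\xi)\in V .
$$
Then $UR=I+Z_1P^*$, so
$$
g(Z)=(I+Z_1P^*)^{-1}Z_1 .
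$$
This lies in $V$. Indeed, the operation $(Z_1,P)\mapsto(I+Z_1P^*)^{-1}Z_1$ preserves symmetry and skew-symmetry, and commutes with right multiplication by a unitary matrix.

We now have $H(Z)=R\,H(g(Z))\,R^*$. Hence $g$ is an automorphism of $\Omega$ with inverse $g_{-p,-\theta}$, and (a) holds with $j=(\det R)^{-1/k}$. Since $dg_0(Z)=Z_1$, we get (b). For $p=0$ and $\tau=0$ we have $R=\begin{pmatrix}I&0\\ i\theta y&I\end{pmatrix}$, which gives (c). ∎

## 4. The image as a graph

Let $b=(1,0,\dots,0)\in\partial\mathbb B^d$. Call a holomorphic map $G:\mathbb B^d\to\Omega$ *admissible* if it extends holomorphically near $b$, satisfies $G(b)=0$, and
$$
K(G(\zeta))=|\chi(\zeta)|^2(1-|\zeta|^2)
$$
near $b$, with $\chi$ holomorphic and $\chi(b)\ne0$. By Lemma 2, if $G$ is admissible then so is $g_{p,\theta}\circ G$.

**Lemma 3.** (a) *Every $F$ as in the theorem is equivalent to $C\circ G$ for an admissible $G$.*

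(b) *An admissible $G$ maps a neighbourhood of $b$ onto a holomorphic graph $w=h(\tau,z)$ through $0$, and*
$$
K(\tau,z,h(\tau,z))=\tau\bar\beta+\beta\bar\tau-|\gamma|^2. \tag{7}
$$
*Here $\beta$ and $\gamma$ are holomorphic in $(\tau,z)$, with values in $\mathbb C$ and Euclidean $\mathbb C^{d-1}$ respectively. Moreover, $\gamma(0,z)=\Gamma z+O(|z|^2)$ with $\Gamma:V_1\to\mathbb C^{d-1}$ unitary.*

*Proof.* (a) We may assume $F(0)=0$. The function $\log N(F(\zeta))-\log(1-|\zeta|^2)$ is pluriharmonic, and its Taylor series at $0$ has only mixed terms. So it vanishes:
$$
N(F(\zeta))=1-|\zeta|^2. \tag{8}
$$

By [M12], $F$ is algebraic. We recall a short argument, following [CM]. The expansion of $N$ in minors or Pfaffians has the form $N=1-|Z|^2+|\Pi_+(Z)|^2-|\Pi_-(Z)|^2$, where the polynomial maps $\Pi_\pm$ have no constant or linear terms. By (8), the holomorphic maps $(F,\Pi_-(F))$ and $(\zeta,\Pi_+(F))$ have equal norms. Such maps differ by a linear isometry between the spans of their values [Ca]. Hence $F=\Lambda(\zeta,\Pi_+(F))$ for a linear map $\Lambda$. The implicit function theorem applies to this polynomial system at $0$, so $F$ is algebraic.

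A nonzero holomorphic polynomial cannot vanish on the whole sphere. So at some point of the sphere, the minimal polynomials of all entries of $F$ have nonzero leading coefficient and discriminant. The map $F$ extends holomorphically across that point, which we may take to be $b$.

By (8), $F(b)\in\partial D$. Singular values are Lipschitz functions of a matrix. If two of the $s_j$ were equal to $1$ at $F(b)$, we would get $1-r^2=N(F(rb))=O((1-r)^2)$ as $r\to1^-$, which is false. So $F(b)$ is regular. Choose $\phi\in\operatorname{Aut}(D)$ with $\phi(F(b))=(-1,0,0)$. Then $G=C^{-1}\circ\phi\circ F$ is admissible.

(b) Put
$$
\alpha=\overline{\chi(b)}\,\chi\cdot(1-\zeta_1),\qquad \beta=\frac{\chi\cdot(1+\zeta_1)}{2\chi(b)},\qquad \gamma=\chi\cdot(\zeta_2,\dots,\zeta_d).
$$
Then $K\circ G=\alpha\bar\beta+\beta\bar\alpha-|\gamma|^2$. Also $\beta(b)=1$, and $(\alpha,\gamma)$ are local coordinates centred at $b$.

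Write $G=(\tau,z,w)$ and expand at $b$ using (6). The purely holomorphic terms give $\tau=\alpha$. On the hypersurface $\tau=0$, the terms of second order give $|dz|=|d\gamma|$ at $b$. Hence $(\tau,z)$ are local coordinates too, and the assertions follow. ∎

## 5. The main lemma

For an admissible map, write
$$
h(0,z)=L(z)+Q(z)+O(|z|^3),
$$
with $L$ linear and $Q$ quadratic.

**Lemma 4.** *Let $z=(x,y)\in V_1$, $A=L(z)$ and $B=Q(z)$. If $Ax^*=0$ and $y^*A=0$, then $A=0$ and equality holds in (2).*

*Proof.* We may assume $|z|=1$. For small $t\in\mathbb C$, put
$$
w=h(0,tz)=tA+t^2B+\cdots,\qquad \gamma=\gamma(0,tz)=t\gamma_1+t^2\gamma_2+t^3\gamma_3+\cdots .
$$
By (4) and (7),
$$
S(tz,w)=|\gamma|^2\det(I-ww^*)^{-1/k}. \tag{9}
$$

By hypothesis, $wx^*=t^2Bx^*+O(t^3)$ and $y^*w=t^2y^*B+O(t^3)$. In particular, the holomorphic function $f(t)=\langle w,yx\rangle=\langle wx^*,y\rangle$ is $O(t^2)$. By (5), the left side of (9) is
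$$
|t|^2-2\operatorname{Re}\big(\bar t^{\,2}f(t)\big)+|t|^6\big(|Bx^*|^2+|y^*B|^2\big)+O(|t|^7).
$$
Since $-\frac1k\log\det(I-ww^*)=|w|^2+\frac12|ww^*|^2+O(|w|^6)$, the right side of (9) is
$$
|\gamma|^2\Big(1+|w|^2+\tfrac12|t|^4\big(|A|^4+|AA^*|^2\big)\Big)+O(|t|^7).
$$

The term involving $f$ contributes nothing to the coefficients of $t\bar t$, $t\bar t^{\,2}$ or $t^3\bar t^{\,3}$. The first two coefficients give $|\gamma_1|=1$ and $\langle\gamma_1,\gamma_2\rangle=0$. The third then gives
$$
|Bx^*|^2+|y^*B|^2=|B|^2+\tfrac12\big(|A|^4+|AA^*|^2\big)+|\gamma_2|^2|A|^2+|\gamma_3|^2 .
$$
By Lemma 1, the left side is at most $|B|^2$. Both assertions follow. ∎

## 6. Proof of the theorem

Take $G$ as in Lemma 3(a). We compose it with automorphisms $g_{p,\theta}$ and show that $h$ becomes zero. When comparing Taylor coefficients, we treat $(\tau,z)$ and $(\bar\tau,\bar z)$ as independent variables.

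**Step 1. We can arrange that $L=0$.**

For $p=(\xi,\eta)\in V_1$, put $L_p(z)=\eta x+y\xi$. By Lemma 2(b), composing $G$ with $g_{p,0}$ replaces $L$ by $L+L_p$.

Fix $z$. By orthogonal projection, choose $p$ so that $A=L(z)+L_p(z)$ is orthogonal to the subspace $\{L_q(z):q\in V_1\}$. Taking $q=(y^*A,Ax^*)$, which lies in $V_1$ by (1), we get
$$
0=\langle A,L_q(z)\rangle=|Ax^*|^2+|y^*A|^2 .
$$
Lemma 4, applied to $g_{p,0}\circ G$, now gives $A=0$. Thus
$$
L(z)\in\{L_q(z):q\in V_1\}\qquad\text{for every }z\in V_1. \tag{10}
$$

We check that a single $q$ works for all $z$. Below, $s$ is a variable column vector. Since the polynomial $xs$ is squarefree, it divides every polynomial that vanishes on its zero set.

- *Type I.* By (10), the bilinear map $L(x,0)s$ vanishes where $xs=0$. So it equals $\eta\,xs$ for a constant column $\eta$, that is, $L(x,0)=\eta x$. In the same way, $L(0,y)=y\xi$ for a constant row $\xi$.

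- *Type III.* By (10), $s^tL(z)s$ vanishes where $xs=0$. So it equals $2(xs)(\xi s)$ for a constant row $\xi$. Hence $L(z)=\xi^tx+x^t\xi$.

- *Type II.* Let $u,v\in\mathbb C^{n-2}$ be the columns of $x^t$, and identify $u\wedge v$ with $uv^t-vu^t$. The maps $L_q$ are exactly the maps $(u,v)\mapsto u\wedge v_0+u_0\wedge v$. By (10), the linear map $\ell(u)=L|_{v=0}$ satisfies $u\wedge\ell(u)=0$. Apply $\delta=\sum_j\iota_j\,\partial/\partial u_j$, where $\iota_j$ is contraction with the $j$th dual basis vector. This gives $(n-3)\ell(u)=u\wedge\delta\ell$, and $\delta\ell$ is a constant vector. The same argument applies to $L|_{u=0}$.

So $L=L_q$ for some $q$. Composing $G$ with $g_{-q,0}$ makes $L=0$.

Now $h(0,z)=O(|z|^2)$. Using (6), compare the terms of (7) that are linear in $\bar z$ and free of $\bar\tau$. This gives
$$
\langle\gamma(\tau,z)-\Gamma z,\ \Gamma z'\rangle=\tau\,\overline{\beta_1(z')}\qquad(z'\in V_1),
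$$
where $\beta_1$ is the linear part of $\beta(0,\cdot)$. Hence $\gamma=\Gamma z+\tau a$ for a constant vector $a$. After subtracting $\langle\Gamma z+\tau a/2,\,a\rangle$ from $\beta$, identity (7) reads
$$
K(\tau,z,h(\tau,z))=\tau\bar\beta+\beta\bar\tau-|z|^2. \tag{11}
$$
An identity of this form holds for every admissible map with $L=0$.

**Step 2. We can arrange that also $Q=0$.**

Lemma 4 now applies to every $z$. By Lemma 1, $Q(z)=\lambda(z)\,yx$ for generic $z$. The function $\lambda$ is holomorphic there, being locally a quotient of matrix entries.

At $\tau=0$, the terms of total degree four in (11) give $\operatorname{Re}\langle Q(z),yx\rangle=0$, by (6). So $\lambda$ is purely imaginary, and is therefore a constant $i\theta$. By Lemma 2(c), composing $G$ with $g_{0,\theta}$ gives $h(0,z)=O(|z|^3)$.

**Step 3. Now $h=0$.**

Compare the terms of (11) that are quadratic in $\bar z$ and free of $\bar\tau$. Since $h(0,z)=O(|z|^3)$, the terms of (6) that contain $\bar w$ do not contribute. We get
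$$
\langle h(\tau,z),\,y'x'\rangle=\tau\,\overline{\beta_2(z')}\qquad\big(z'=(x',y')\in V_1\big),
$$
where $\beta_2$ is the quadratic part of $\beta(0,\cdot)$. The matrices $y'x'$ span $V_0$, so $h(\tau,z)=\tau E$ for a constant $E\in V_0$.

Next compare the terms of (11) that have degree one in each of $\tau,\bar\tau,z,\bar z$. The right side has no such terms. Hence, by (4) and (5),
$$
|E|^2|z|^2-|Ex^*|^2-|y^*E|^2=0\qquad\text{for all }z .
$$
By Lemma 1, $E\in\mathbb C\,yx$ for every generic $z$. If $E\neq0$, then by continuity all the matrices $yx$ lie in $\mathbb CE$, so $\dim V_0=1$. This is the excluded Type IV case. Therefore $E=0$ and $h=0$.

**Conclusion.** By the identity theorem, the $w$-component of $G$ vanishes on $\mathbb B^d$. For $(\tau,z,0)\in\Omega$, put $\tau'=\frac{\tau-1}{\tau+1}$ and $z'=\frac{\sqrt2\,z}{\tau+1}$. Then $C(\tau,z,0)=M(\tau',z')$, and by (4),
$$
0<N(M(\tau',z'))=\frac{2(\tau+\bar\tau-|z|^2)}{|\tau+1|^2}=1-|\tau'|^2-|z'|^2 .
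$$
Thus $C\circ G=M\circ\sigma$ for a holomorphic map $\sigma:\mathbb B^d\to\mathbb B^d$, and $M$ is an isometry. Since $C\circ G$ is an isometry, so is $\sigma$.

Choose $\psi\in\operatorname{Aut}(\mathbb B^d)$ with $\psi(\sigma(0))=0$. Then $\psi\circ\sigma$ has unitary differential at $0$, so it is a unitary map by Cartan's uniqueness theorem. Hence $\sigma\in\operatorname{Aut}(\mathbb B^d)$, and $F$ is equivalent to $M$. ∎

## References

[Ca] E. Calabi, *Isometric imbedding of complex manifolds*, Ann. of Math. 58 (1953), 1–23.

[CM] S. T. Chan and N. Mok, *Holomorphic isometries of $\mathbb B^m$ into bounded symmetric domains arising from linear sections of minimal embeddings of their compact duals*, Math. Z. 286 (2017), 679–700.

[DY] C. Ding and Y. Yuan, *On Mok's uniqueness problem of holomorphic isometries from complex unit balls of maximal dimension into classical domains*, arXiv:2610.15637 (2026).

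[Hua] L. K. Hua, *Harmonic Analysis of Functions of Several Complex Variables in the Classical Domains*, Amer. Math. Soc., 1963.

[Hu] X. Huang, *On a linearity problem for proper holomorphic maps between balls in complex spaces of different dimensions*, J. Differential Geom. 51 (1999), 13–33.

[L] O. Loos, *Bounded Symmetric Domains and Jordan Pairs*, lecture notes, University of California, Irvine, 1977.

[M12] N. Mok, *Extension of germs of holomorphic isometries up to normalizing constants with respect to the Bergman metric*, J. Eur. Math. Soc. 14 (2012), 1617–1656.

[M16] N. Mok, *Holomorphic isometries of the complex unit ball into irreducible bounded symmetric domains*, Proc. Amer. Math. Soc. 144 (2016), 4515–4525.

[RS] M. Reiter and D. N. Son, *On CR maps from the sphere into the tube over the future light cone*, arXiv:2106.07002; part II, *Higher dimensions*, arXiv:2406.16428.

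[UWZ] H. Upmeier, K. Wang and G. Zhang, *Holomorphic isometries from the unit ball into symmetric domains*, Int. Math. Res. Not. 2019, no. 1, 55–89.

[WK] J. A. Wolf and A. Korányi, *Generalized Cayley transformations of bounded symmetric domains*, Amer. J. Math. 87 (1965), 899–939.

[XY18] M. Xiao and Y. Yuan, *Complexity of holomorphic maps from the complex unit ball to classical domains*, Asian J. Math. 22 (2018); arXiv:1609.07523.

[XY20] M. Xiao and Y. Yuan, *Holomorphic maps from the complex unit ball to Type IV classical domains*, J. Math. Pures Appl. 133 (2020); arXiv:1606.04806.

[Y] X. Yang, *Some rigidity results about holomorphic isometric embeddings from complex unit balls into bounded symmetric domains*, Ph.D. thesis, 2017.
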